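# Uniform Weyl Expansion for Symmetric Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a Weyl expansion for the density of states of one irreducible representation of a compact symmetry group, with remainder bounds at every order that are uniform in the representation and in the group. The group may depend on $\hbar$, its action may be singular, and no average over angular momentum is taken. If the orbit space has dimension $q$, the first term gives the unsmoothed staircase with relative error $O(\hbar^{\min(1,q/3)})$. This holds for all representations and at all energies in a bounded range, critical ones included, and the exponent is optimal. For finite groups in five or more dimensions, the rule that a representation carries the fraction $d_\alpha^2/|G|$ of the states holds with relative error $O(\hbar/\delta)$, where $\delta$ is the smallest distance between two group elements. The constant does not depend on the group.

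## 1. Introduction

The spectrum of a symmetric Hamiltonian splits into sectors, one for each irreducible representation (irrep) $\alpha$ of the symmetry group $G$. Each sector has its own density $\rho_\alpha(E)$ and staircase $N_\alpha(E)$. To unfold a spectrum or to look for missing levels, one needs a smooth approximation to these functions and a bound on its error.

Lauritzen and Whelan [1] obtained such approximations for potentials invariant under a subgroup of $O(n)$. For a fixed finite group they found a series in $\hbar$ whose terms diverge at small rotation angles. For rotation groups they projected before expanding, and interpreted the result, apart from the $m=0$ sector of $SO(2)$, as an average over angular momentum. They gave no remainder estimates.

Our aim is a single expansion with controlled remainders for all these cases and those in between. The latter include angular momenta of order $1/\hbar$, which most states have, and finite groups whose rotation angles are of order $\hbar$.

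The leading term for a fixed irrep goes back to Refs. [2]. Sharp semiclassical remainders were proved in Refs. [3, 4] for a fixed finite group, and for Lie groups when the reduced phase space is regular. Irreps growing along a ray were treated in Refs. [5], again under regularity assumptions. For singular actions, Ramacher [6] proved a high energy law on compact manifolds whose remainder, for a fixed irrep, is sharp up to logarithms. Weich [7] obtained the semiclassical analogue in $\mathbb R^n$, but only for smoothed counts. Küster and Ramacher [8] counted levels near a regular energy on a compact manifold. With $\kappa$ the dimension of a principal orbit, they allow windows of width $\hbar^a$ with $a<1/(2\kappa+4)$, and highest weights of size $\hbar^{-\vartheta}$ with $\vartheta<1/(2\kappa+3)$. None of these results is uniform over all irreps or over groups. Here the irrep is unrestricted, and for $q\ge3$ the remainder is sharp with no condition on the energy surface. Without symmetry it is well known that this condition can be dropped [9].

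The paper is organized as follows. In section 2 we construct the expansion and state the two main estimates. Section 3 collects the geometry needed in section 4, where we show that the projected trace of the propagator decays as it would for a free particle in $q$ dimensions. The main estimates are deduced in section 5. Sections 6 and 7 apply them to discrete and continuous groups, section 8 shows that the exponents are optimal, and section 9 concludes.

## 2. The Formalism

We consider $H=K+V(x)$ on $L^2(\mathbb R^n)$, $n\ge 2$, with $K=\hat p^2/2$ and classical Hamiltonian $h=p^2/2+V$. The potential is smooth and satisfies

$$V(x)\ge c_0|x|^2,\qquad V(0)\le C_0,\qquad |\partial^\mu V|\le C_\mu\quad(|\mu|\ge2), \tag{1}$$

with $c_0>0$. It follows that $|\nabla V|^2\le CV$. The behaviour at infinity is assumed for convenience and is relaxed in section 5.

Fix a closed group $\Gamma\subset O(n)$ and an integer $\nu$. Let $q\ge1$ be the codimension of the largest orbits of $\Gamma$. The symmetry group may be any closed $G\subset O(n)$ that leaves $V$ invariant and satisfies

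$$G\subset\Gamma g_1\cup\dots\cup\Gamma g_\nu,\qquad g_i\in O(n). \tag{2}$$

For a single group one takes $\Gamma=G$, so that $q=\dim\mathbb R^n/G$. The choice $\Gamma=O(n)$, with $q=1$, covers all closed groups at once.

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $\Gamma$, $\nu$, the constants in (1), and fixed parameters such as the order of an expansion or an upper bound $E_0$ on the energy. *It never depends on $\hbar$, $G$ or $\alpha$.* A small constant $c\le1$ of the same kind is fixed in section 4, and $0<\hbar\le c$ throughout. We put $\langle z\rangle=(1+|z|^2)^{1/2}$.

With $U_g\psi(x)=\psi(g^{-1}x)$ and normalized Haar measure, the projector and the staircase are

$$P_\alpha=d_\alpha\int_G\overline{\chi_\alpha(g)}\,U_g\,dg,\qquad N_\alpha(E)={\rm tr}\,P_\alpha\Theta(E-H).$$

Errors will be measured against the size of the sector itself. Fix any integer $j>n$ and set

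$$\Lambda=1+x^2+\hat p^2,\qquad M_\alpha={\rm tr}\,P_\alpha\Lambda^{-2j}. \tag{3}$$

By the min-max principle, $M_\alpha$ is comparable to $\int(1+E)^{-2j}dN_\alpha(E)$. It is thus the number of states of the sector, counted with a soft energy cutoff. Explicit bounds for it are given in sections 6 and 7.

As in the Wigner–Kirkwood method [10], we expand $e^{-\beta H}$. We use the symmetric form

$$Y(\beta)=e^{-\beta V/2}B(\beta)\,e^{-\beta K}e^{-\beta V/2},\qquad B(\beta)=\sum_{k<J}\beta^kB_k,\qquad B_0=1 .$$

Differentiation gives $(\partial_\beta+H)Y=e^{-\beta V/2}\,\mathcal R\,e^{-\beta V/2}$, where

$$\mathcal R=\Big(B'+\big(K+\tfrac12V+\tfrac\beta2[V,K]+\tfrac{\beta^2}8[V,[V,K]]\big)B-BK\Big)e^{-\beta K}-\tfrac12Be^{-\beta K}V. \tag{4}$$

In the last term we insert Taylor's formula,

$$e^{-\beta K}V=\sum_{i<J}\frac{(-\beta)^i}{i!}({\rm ad}_K^iV)e^{-\beta K}+\frac{(-\beta)^J}{(J-1)!}\int_0^1(1-u)^{J-1}e^{-u\beta K}({\rm ad}_K^JV)e^{-(1-u)\beta K}du. \tag{5}$$

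The powers $\beta^k$ with $k\le J-2$ cancel in (4) if

$$(k+1)B_{k+1}=-[K+\tfrac12V,B_k]-\tfrac12[[V,K],B_{k-1}]-\tfrac18[V,[V,K]]B_{k-2}+\tfrac12\sum_{i=2}^k\frac{(-1)^i}{i!}B_{k-i}\,{\rm ad}_K^iV, \tag{6}$$

where $B_k=0$ for $k<0$. This recursion defines differential operators $B_k$. One finds $B_1=B_2=0$, while $B_3$ has the Wigner transform $\frac{\hbar^2}{24}\big(|\nabla V|^2-2(p\cdot\nabla)^2V\big)$.

We carry the idea of projecting first [1] further, and do not expand the projector at all. Put

$$b_k(x,p)=e^{-ip\cdot x/\hbar}B_ke^{ip\cdot x/\hbar},\qquad \sigma_\alpha(x,p)=d_\alpha\int_G\overline{\chi_\alpha(g)}\,e^{ip\cdot(x-gx)/\hbar}\,dg .$$

Each $b_k$ is a polynomial in $\hbar$, $p$ and the derivatives of $V$, and $\sigma_\alpha$ does not involve $V$. The expansion of the density is

$$\rho_\alpha(E)\sim\sum_k\frac{d^k}{dE^k}\int\frac{dx\,dp}{(2\pi\hbar)^n}\,\sigma_\alpha b_k\,\delta(E-h). \tag{7}$$

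The Laplace transform of the left side is $Z_\alpha(\beta)={\rm tr}\,P_\alpha e^{-\beta H}$. That of the $k$th term is $\beta^kZ_{\alpha,k}(\beta)$, with $Z_{\alpha,k}={\rm tr}\,P_\alpha e^{-\beta V}B_ke^{-\beta K}$. The first term integrates to the projected Thomas–Fermi staircase

$$\bar N_\alpha(E)=\int\frac{dx\,dp}{(2\pi\hbar)^n}\,\sigma_\alpha\,\Theta(E-h). \tag{8}$$

This function is continuous. It is also nondecreasing, because the momentum integral is the diagonal of the kernel of the projector $\Theta(\epsilon-K)P_\alpha$ at $\epsilon=E-V(x)$.

We can now state the two main results. The first controls the expansion to all orders. *For $\beta=1+it$ with $|t|\le c/\hbar$, and every $J\ge0$,*

$$\Big|Z_\alpha(\beta)-\sum_{k<J}\beta^kZ_{\alpha,k}(\beta)\Big|\lesssim\big(\hbar^{2/3}|\beta|\big)^J\,|\beta|^{-q/2}\,M_\alpha . \tag{9}$$

The second involves no smoothing. *For every real $E$,*

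$$\big|N_\alpha(E)-\bar N_\alpha(E)\big|\lesssim e^{E}\,\hbar^{\min(1,\,q/3)}\,M_\alpha . \tag{10}$$

## 3. Geometry of the Orbits

We need four facts about orbits, all valid up to and including the singular ones. Let $\mathfrak g$ be the Lie algebra of $\Gamma$, with the Hilbert–Schmidt norm, and let $d_\Gamma(v,v')={\rm dist}(v,\Gamma v')$.

**Invariant partitions.** Given $\varepsilon>0$, choose a maximal family of $G$-orbits $O_I$ at mutual distance at least $\varepsilon$. Every point is within $\varepsilon$ of one of them. By comparing volumes, at most $(1+2r/\varepsilon)^n$ of them meet a ball of radius $r$.

Smooth the indicator of the $2\varepsilon$-neighbourhood of $O_I$ with a radial mollifier of radius $\varepsilon$, and normalize. This gives $G$-invariant functions with

$$\sum_I\chi_I^2=1,\qquad|\partial^\mu\chi_I|\lesssim\varepsilon^{-|\mu|},\qquad{\rm supp}\,\chi_I\subset\{{\rm dist}(\cdot,O_I)\le3\varepsilon\}. \tag{11}$$

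Their supports have bounded overlap. By (2), each $O_I$ lies in a union of $\nu$ orbits of $\Gamma$.

**Chords are nearly tangent.** *For every $\gamma>0$ there are a constant $C_\gamma$ and a finite Borel partition of $\mathbb R^n$ with the following property. If $v,v'$ lie in the same piece, there is $\xi\in\mathfrak g$ with*

$$\|\xi\|\le C_\gamma,\qquad|v'-v-\xi v|\le\gamma|v'-v|+C_\gamma\,d_\Gamma(v,v'). \tag{12}$$

We prove this for all orthogonal representations of compact Lie groups, by induction on the dimension. Dimension zero is trivial.

Let $x_0$ be a unit vector with stabilizer $\Gamma_0$, and write $\mathfrak g=\mathfrak g_0\oplus\mathfrak m$. The group $\Gamma_0$ acts on $S=(\mathbb Rx_0\oplus\mathfrak gx_0)^\perp$, which has smaller dimension. Near $x_0$ we have the bi-Lipschitz chart

$$v=e^\zeta a,\qquad a=\lambda x_0+y,\qquad\zeta\in\mathfrak m,\quad y\in S.$$

For $v,v'$ close to $x_0$, write $d_\Gamma(v,v')=|a-ga'|$. Then $gx_0$ is close to $x_0$, so $g=e^{\zeta''}g_0$ with $g_0\in\Gamma_0$ and $\zeta''\in\mathfrak m$ small. Comparing the coordinates of $a$ and $ga'$ gives

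$$|\lambda-\lambda'|+d_{\Gamma_0}(y,y')\le C\,d_\Gamma(v,v').$$

Partition the neighbourhood according to the piece of $S$ that contains $y$, using the induction hypothesis with a parameter $\gamma'$. Within one piece there is a bounded $\xi_0\in\mathfrak g_0$ such that

$$|a'-a-\xi_0a|\le\gamma'|y-y'|+C'd_\Gamma(v,v').$$

Also $e^{\zeta'}=e^{\xi_1}e^\zeta$ with $\xi_1\in\mathfrak g$ of size $O(|v-v'|)$. Hence

$$v'-v=e^\zeta(a'-a)+\xi_1v+O(|v-v'|^2).$$

This is (12) with $\xi=e^\zeta\xi_0e^{-\zeta}+\xi_1$, once $\gamma'$ and the neighbourhood are small enough.

Finitely many such neighbourhoods cover the unit sphere. We take the cones over the resulting pieces, and the origin as one more piece. The estimate extends to the cones because it is homogeneous, and because rescaling $v'$ to the length of $v$ moves it by at most $d_\Gamma(v,v')$.

**Tangent spaces along a line.** Let $T_y:\mathfrak g\to\mathbb R^n$ be the map $\xi\mapsto\xi y$. For $A>0$ put

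$$\Pi_A(y)=T_y(T_y^*T_y+A^2)^{-1}T_y^* .$$

This is a softened projector onto the directions in which the orbit of $y$ extends further than $A$. The singular value decomposition of $T_y$ shows that

$$0\le\Pi_A(y)\le1,\qquad|(1-\Pi_A(y))\,\xi y|\le A\|\xi\|. \tag{13}$$

*For every $\gamma\in(0,1)$ there is an integer $\theta_0$ such that, for all $y,\eta\in\mathbb R^n$, some integer $\theta\in[0,\theta_0]$ satisfies*

$$\|\Pi_A(y+\theta\eta)-\Pi_A(y+(\theta\pm1)\eta)\|\le\gamma\quad\text{for all }A>0. \tag{14}$$

Indeed, $\Pi_A(y)$ is the $\mathbb R^n$ block of the orthogonal projector of $\mathbb R^n\oplus\mathfrak g$ onto the subspace $\{(\xi y,A\xi)\}$. Up to sign, the Plücker coordinates of this subspace are the minors of $T_y$, of all sizes, multiplied by powers of $A$.

Along the line $y+\theta\eta$, each minor is a polynomial in $\theta$ of degree at most $\dim\mathfrak g$. Factorize those that do not vanish identically. Their relative change under $\theta\to\theta\pm1$ is at most $\gamma$, unless $\theta$ is within $C/\gamma$ of a complex zero. This excludes a bounded number of integers.

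For any other $\theta$, the two Plücker vectors make an angle whose sine is at most $\gamma$, whatever $A$ is. The cosine of that angle is the product of the cosines of the principal angles between the two subspaces. The projectors therefore differ by at most $\gamma$, which proves (14).

**Waves near an orbit.** The last fact is a trace inequality of Agmon–Hörmander type [11]. *There is a constant $A_0$ with the following property. Let $w\in\mathbb R^n$, $R,D\ge1$ and $A=A_0R$. Let $S\subset\mathbb R^n$ be a measurable set such that every difference $\zeta$ of two of its points satisfies*

$$|\zeta|\le D\qquad\text{or}\qquad\zeta\cdot\Pi_A(w)\zeta\ge\tfrac12|\zeta|^2. \tag{15}$$

*Let $\mathcal T$ be the $\varepsilon$-neighbourhood of any $\Gamma$-orbit, with $\varepsilon\le3$. Then $u(y)=\int_Se^{i\eta\cdot y}F(\eta)\,d\eta$ obeys*

$$\int_{\mathcal T\cap B(w,R)}|u|^2dy\lesssim\varepsilon^qR^nD^n\|F\|_2^2. \tag{16}$$

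To prove this, give $\mathfrak g$ the Euclidean norm $(|\xi w|^2+A^2\|\xi\|^2)^{1/2}$ and use orthonormal coordinates for it. Let $a(\xi)$ be a fixed smooth probability density supported in the unit ball. For $\xi$ in that ball, $e^{-\xi}$ preserves $\mathcal T$ and moves $w$ by at most $1$. The left side of (16) is therefore at most

$$\int_{\mathcal T\cap B(w,2R)}dy\int a(\xi)\,|u(e^\xi y)|^2d\xi. \tag{17}$$

Fix $y\in B(w,2R)$. On the unit ball we have $\|\xi\|\le1/A$ and $|\xi y-\xi w|\le2/A_0$. The exponential series then shows that $e^\xi y-y-\xi w$ is $O(1/A_0)$, together with each of its derivatives in $\xi$.

The linear form $\xi\mapsto\zeta\cdot\xi w$ has norm $(\zeta\cdot\Pi_A(w)\zeta)^{1/2}$. So in the second case of (15), and for large $A_0$, the phase $\zeta\cdot e^\xi y$ has gradient at least $|\zeta|/2$ and higher derivatives $O(|\zeta|)$. Integration by parts gives

$$\Big|\int a(\xi)\exp(i\zeta\cdot e^\xi y)\,d\xi\Big|\lesssim\langle\zeta\rangle^{-n-1}.$$

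In the first case of (15) we bound this integral by $1$. Schur's test now bounds the inner integral of (17) by $CD^n\|F\|_2^2$.

It remains to estimate a volume. The orbits of $\Gamma$ are the common level sets of finitely many invariant polynomials, and have dimension at most $n-q$. For a real algebraic set of this dimension, Wongkew's theorem [12] states that the $\varepsilon$-neighbourhood meets a ball of radius $r\ge\varepsilon$ in volume at most $C\varepsilon^qr^{n-q}$. The constant depends only on $n$ and the degree. Taking $r=3R$ proves (16).

## 4. The Projected Propagator

Let $m=(1+x^2+p^2)^{1/2}$. We denote by $\Psi^r$ the operators whose Wigner transform is $O(m^r)$ together with all its derivatives, uniformly in all parameters, and by $\Psi^{-\infty}$ the intersection of these classes. Orders add under composition, and a commutator gains a factor $\hbar$ [13].

Let $X$ be a product, in any order, of the following factors:

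- a bounded number of operators from the classes $\Psi^r$, at least one of them in $\Psi^{-\infty}$;
- at most five unitaries $e^{-it(aK+bV)}$ with $a,b\in[0,1]$, whose coefficients $a$ add up to $1$.

In this section we prove that

$$|{\rm tr}\,P_\alpha X|\lesssim\langle t\rangle^{-q/2}M_\alpha\qquad(|t|\le c/\hbar). \tag{18}$$

We write $P=P_\alpha$ and evaluate the trace with wave packets, as in Refs. [4, 14].

**Wave packets.** Put $L=\max(1,|t|)^{1/2}$ and rescale by $x=\hbar Ly$, $p=\eta/L$. In the variables $z=(y,\eta)$ Planck's constant is $1$, and $P$ is unchanged. Since $\hbar L\le1/L\le1$, the weight $m(z)$ is 1-Lipschitz. It changes by a bounded factor under a bounded shear $(y,\eta)\mapsto(y+\theta\eta,\eta)$.

For a Schwartz function $\phi$ let $\phi_z(y')=e^{i\eta\cdot y'}\phi(y'-y)$. Write $e_z$ when $\phi$ is the normalized Gaussian, so that $(2\pi)^{-n}\int|e_z\rangle\langle e_z|\,dz=1$. Integration by parts gives, for $B\in\Psi^r$ and every $N$,

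$$|\langle e_{z'},Be_z\rangle|\lesssim m(z)^r\langle z'-z\rangle^{-N}. \tag{19}$$

The same holds with $m$ replaced by any Lipschitz weight that is at least $1$.

Each unitary factor is the evolution for unit time under $a'\eta^2/2+btV(\hbar Ly)$, with $a'=at/L^2$. The derivatives of this potential of order two and higher are $O(\hbar^2L^4)$, and hence bounded. Its matrix elements are then $O(\langle z'-\Phi z\rangle^{-N})$, where $\Phi$ is the classical flow [15].

To see this, pass to the frame moving with the trajectory of $z$. There the potential vanishes to second order at the origin. Commuting the equation with monomials in $y$ and $\partial_y$ and applying Gronwall's inequality bounds every Schwartz seminorm of the evolved Gaussian.

In the original variables each flow runs for a time $\hbar|t|\le1$, so it changes $m$ by a bounded factor. Composing the factors, we obtain

$$|\langle e_{z'},Xe_z\rangle|\lesssim m(z)^{-N}\langle z'-\Phi z\rangle^{-N}, \tag{20}$$

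where $\Phi$ now denotes the composite flow, a bi-Lipschitz map.

The operator $\Lambda^jX\Lambda^j$ is a product of the same kind, so it is bounded by Schur's test. Hence $|{\rm tr}\,PX|\lesssim M_\alpha$, which is (18) for $|t|\le1$. From now on $|t|=L^2\ge1$. The variational equations then show that both $\Phi$ and $\Phi^{-1}$ have the form

$$(y,\eta)\mapsto(y\pm\eta,\eta)+r(y,\eta),\qquad{\rm Lip}(r)\lesssim\hbar^2t^2\le c^2. \tag{21}$$

**Localization by the projector.** Take the partition (12) and the integer $\theta_0$ of (14), both with $\gamma=1/12$. Define

$$v_\theta(z)=y+\theta\eta,\qquad\ell(z,z')=\max_{\theta=0,\dots,\theta_0}{\rm dist}\big(v_\theta(z),\,Gv_\theta(z')\big),$$

and, with a large $N_1$ to be chosen,

$$Q(z)=\int\langle z''\rangle^{-N_1}\|Pe_{z+z''}\|^2dz''.$$

Take the functions (11) with $\varepsilon=1$ and conjugate them by the free evolution. We get self-adjoint operators $\chi_I^\theta$ with Wigner transforms $\chi_I(v_\theta(z))$. They commute with $P$, and their squares sum to $1$.

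Expand $\chi_I^\theta e_z$ in wave packets and use (19) with the weight $\langle{\rm dist}(v_\theta(z),O_I)\rangle$. The Cauchy–Schwarz inequality gives

$$\|P\chi_I^\theta e_z\|\lesssim\langle{\rm dist}(v_\theta(z),O_I)\rangle^{-N}Q(z)^{1/2}.$$

Now $\langle e_z,Pe_{z'}\rangle=\sum_I\langle P\chi_I^\theta e_z,P\chi_I^\theta e_{z'}\rangle$. We sum over $I$ with the counting bound preceding (11), and choose the $\theta$ that attains $\ell$. This yields, for every $N$,

$$|\langle e_z,Pe_{z'}\rangle|\lesssim\big(Q(z)+Q(z')\big)\langle\ell(z,z')\rangle^{-N}. \tag{22}$$

Insert (20) and (22) into

$${\rm tr}\,PX=(2\pi)^{-2n}\iint\langle e_z,Pe_{z'}\rangle\langle e_{z'},Xe_z\rangle\,dz\,dz'.$$

Since $\ell$ is symmetric and Lipschitz, we find

$$|{\rm tr}\,PX|\lesssim\int Q(z)\,m(z)^{-4j}\Big(\langle\ell(z,\Phi z)\rangle^{-n-1}+\langle\ell(z,\Phi^{-1}z)\rangle^{-n-1}\Big)dz. \tag{23}$$

The trace is thus controlled by the points that nearly return to their own orbit.

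**Weight of the returning points.** We claim that for any map $\Phi$ of the form (21), any Schwartz function $\phi$ and any $D\ge1$,

$$\int_{\ell(z,\Phi z)\le D}m(z)^{-4j}\|P\phi_z\|^2dz\lesssim[\phi]^2D^nL^{-q}M_\alpha, \tag{24}$$

where $[\phi]$ is one fixed Schwartz norm.

This implies (18). Indeed, apply it to $\phi=e_{z''}$, whose norm $[\phi]$ grows polynomially in $z''$. For large $N_1$ we may integrate over $z''$, and summing over dyadic $D$ in (23) gives $L^{-q}M_\alpha=|t|^{-q/2}M_\alpha$.

To prove (24), normalize $[\phi]=1$. Divide the domain of integration into a bounded number of Borel sets $\Omega$, on each of which the following data are constant:

- an integer $\theta$ for which (14) holds;
- the piece of the partition (12) that contains $v=v_\theta(z)$;
- an index $i$ in (2) for which $d_\Gamma\big(v,\,g_iv_\theta(\Phi z)\big)\le D$.

Put $w=v\pm\eta$, with the sign of (21). Then $v_\theta(\Phi z)-w$ has Lipschitz constant $O(c^2)$. Consider two points of $\Omega$ with the same $w$, and let $\zeta=v'-v=\mp(\eta'-\eta)$. The triangle inequality gives

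$$d_\Gamma(v,v')\le2D+Cc^2|\zeta|.$$

We now fix $c$ so that $C_\gamma Cc^2\le1/12$. Equations (12), (13) and (14) then give, for every $A>0$,

$$|(1-\Pi_A(w))\zeta|\le\tfrac14|\zeta|+C_\gamma(A+2D).$$

Consequently each fibre $S_w=\{\eta:(w,\eta)\in\Omega\}$ satisfies (15) for every $R\ge1$, with $D$ replaced by $C(R+D)$.

The shear $(y,\eta)\mapsto(w,\eta)$ is implemented by a free evolution for a bounded time. This commutes with $P$ and is continuous on Schwartz space, and the shear changes $m$ by a bounded factor. We may therefore regard $w$ as the position of the wave packet.

Define $\mathcal S:L^2(\Omega)\to L^2(\mathbb R^n)$ by $\mathcal SF=\int_\Omega F\,m^{-2j}\phi_z\,dz$. Take the partition (11) again, now at the scale of the wavelength, $\varepsilon=1/L$, and set $\mathcal S_I=\Lambda^j\chi_I\mathcal S$. Since $\chi_I$ and $\Lambda$ commute with $P$, the contribution of $\Omega$ to (24) is

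$${\rm tr}\,P\mathcal S\mathcal S^*=\sum_I{\rm tr}\,P\chi_I\mathcal S\mathcal S^*\chi_I\le M_\alpha\Big\|\sum_I\mathcal S_I\mathcal S_I^*\Big\|\lesssim M_\alpha\sup_I\|\mathcal S_I\|^2. \tag{25}$$

In the last step we used that $\Lambda$ is local. The functions in the range of $\mathcal S_I$ vanish outside ${\rm supp}\,\chi_I$, and these supports have bounded overlap.

In the present variables $\Lambda=1+\hbar^2L^2y^2-L^{-2}\nabla^2$. By the Leibniz rule, $\Lambda^j(\chi_I\phi_z)$ is a finite sum of terms $(L^{-|\mu|}\partial^\mu\chi_I)\,b(z)\,\psi_z$. The first factor is bounded, $|b|\lesssim m^{2j}$, and $\psi$ is a monomial times a derivative of $\phi$.

Absorb $bm^{-2j}$ into $F$ and put $u_w(y)=\int_{S_w}e^{i\eta\cdot y}F(w,\eta)\,d\eta$. The squared norm of each term of $\mathcal S_IF$ is then bounded by a constant times

$$\int_{{\rm supp}\,\chi_I}\Big|\int\psi(y-w)u_w(y)\,dw\Big|^2dy\lesssim\int dw\int_{{\rm supp}\,\chi_I}\langle y-w\rangle^{-2n-1}|u_w(y)|^2dy .$$

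The support of $\chi_I$ lies within $3/L$ of $\nu$ orbits of $\Gamma$. By (16), the right side is at most

$$C\sum_{R=1,2,4,\dots}R^{-2n-1}L^{-q}R^n(R+D)^n\|F\|_2^2\lesssim L^{-q}D^n\|F\|_2^2 .$$

With (25) this proves (24), and hence (18).

## 5. The Remainder

To apply (18) we must place the operators of section 2 in the classes $\Psi^r$. Induction in (6) shows that $B_k\in\hbar^{2k/3}\Psi^{r_k}$ for some $r_k$. The operators $e^{-\lambda K}$ and $e^{-\lambda V}$ lie in $\Psi^0$ uniformly for $0\le\lambda\le1$, the latter because $|\nabla V|^2\lesssim V$. A product containing both, each with $\lambda\ge1/4$, lies in $\Psi^{-\infty}$.

For $e^{-\lambda H}$ we use Beals' criterion [13]: an operator is in $\Psi^0$ if, for every $k$, its $k$-fold commutators with components of $x$ and $\hat p$ have norm $O(\hbar^k)$. Let $\lambda$ be bounded, with $|\arg\lambda|\le\pi/4$. Duhamel's formula expresses these commutators as integrals over simplices of products of factors $e^{-u\lambda H}$ and multiple commutators of $\lambda H$. An $i$-fold commutator of $H$ is $\hbar^i$ times an operator bounded relative to $(1+H)^{1/2}$. Moreover

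$$\|(1+H)^{1/2}e^{-u\lambda H}\|\lesssim(u|\lambda|)^{-1/2},$$

which is integrable in $u$. Thus $e^{-\lambda H}\in\Psi^0$ uniformly. For $1/2\le\lambda\le1$, Cauchy's formula in $\lambda$ gives $(1+H)^ke^{-\lambda H}\in\Psi^0$ for all $k$. Since $1+H$ is elliptic in $\Psi^2$, it follows that $e^{-\lambda H}\in\Psi^{-\infty}$ in that range.

**The expansion.** Split every exponential into its real and unitary factors. Equation (18) gives at once

$$|Z_\alpha(\beta)|\lesssim|\beta|^{-q/2}M_\alpha,\qquad|Z_{\alpha,k}(\beta)|\lesssim\hbar^{2k/3}|\beta|^{-q/2}M_\alpha\qquad(|t|\le c/\hbar). \tag{26}$$

This proves (9) when $\hbar^{2/3}|\beta|\ge1$.

When $\hbar^{2/3}|\beta|\le1$, it suffices by (26) to treat $J\ge2$. As $V$ commutes with $P_\alpha$, the sum in (9) equals ${\rm tr}\,P_\alpha Y(\beta)$. Duhamel's formula reads

$$Y(\beta)-e^{-\beta H}=\beta\int_0^1e^{-(1-\lambda)\beta H}e^{-\lambda\beta V/2}\,\mathcal R(\lambda\beta)\,e^{-\lambda\beta V/2}\,d\lambda. \tag{27}$$

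Each surviving term of $\mathcal R$ carries a power $\beta^k$ with $k\ge J-1$, and operators of total size $O(\hbar^{2(k+1)/3})$. For the terms coming from the integral in (5), this uses $J\ge2$. So (27) is a finite sum of averages of $(\hbar^{2/3}\beta)^{k+1}X$, with $k+1\ge J$.

Each $X$ has at most five unitary factors, and their coefficients of $K$ add up to $1$. It also has a factor in $\Psi^{-\infty}$. For $\lambda\le1/2$ this is $e^{-(1-\lambda)H}$. For $\lambda\ge1/2$, some factor $e^{-\lambda'K}$ has $\lambda'\ge1/4$, and we group it with the neighbouring $e^{-\lambda V/2}$ and any differential operator between them. Hence (18) applies, and (9) is proved.

In terms of energy, convolve both sides of (7) with a Gaussian of width $\omega$. This multiplies the Laplace transforms by $e^{\omega^2\beta^2/2}$. For all real $t$ we have $|Z_\alpha|,|Z_{\alpha,k}|\lesssim M_\alpha$, since the unitary factors commute with $P_\alpha$ and $\|P_\alpha BP_\alpha\|_1\lesssim M_\alpha$ for $B\in\Psi^{-\infty}$. When $\omega\ge\hbar^{2/3}$, the range $|t|>c/\hbar$ therefore contributes $O(\hbar^\infty)M_\alpha$ to the inverse transform. Integrating (9) over the remaining range, we find that truncating the smoothed series (7) at $k<J$ leaves an error

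$$\lesssim(\hbar^{2/3}/\omega)^J\,\omega^{q/2-1}M_\alpha\qquad(\hbar^{2/3}\le\omega\le1,\ \ J\ge q/2,\ \ E\le E_0). \tag{28}$$

**The staircase.** We use the standard Fourier Tauberian argument [16]. Put $q'=\min(q,3)$ and $t_0=c/\hbar$. The positive measures $e^{-E}dN_\alpha$ and $e^{-E}d\bar N_\alpha$ have Fourier transforms $Z_\alpha(1+it)$ and $Z_{\alpha,0}(1+it)$. Testing them against the Fejér kernel and using (26), we see that each gives any interval of length $1/t_0$ a mass

$$\lesssim\frac{M_\alpha}{t_0}\int_{-t_0}^{t_0}\langle t\rangle^{-q/2}dt\lesssim\hbar^{q'/3}M_\alpha. \tag{29}$$

The functions $e^{-E}N_\alpha$ and $e^{-E}\bar N_\alpha$ are the convolutions of these measures with $e^{-E}\Theta(E)$. Convolve further with $t_0f(t_0E)$, where $\hat f\in C_0^\infty(-1,1)$ and $\hat f(0)=1$. This changes $e^{-E}\Theta(E)$ by $O(\langle t_0E\rangle^{-2}+t_0^{-1})$. By (29), it changes each of the two functions by $O(\hbar^{q'/3}M_\alpha)$.

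The smoothed functions are compared by Fourier inversion. We use (26) and the case $J=3$ of (9), recalling that $B_1=B_2=0$. Their difference is

$$\lesssim M_\alpha\int_{-\infty}^\infty\min\big(1,\hbar^2\langle t\rangle^3\big)\langle t\rangle^{-1-q'/2}dt\lesssim\hbar^{q'/3}M_\alpha .$$

This proves (10).

For $E\le E_0$, (10) extends to any smooth invariant potential that exceeds $E_0+1$ outside a ball. Modify it outside a larger ball, keeping it invariant and above $E_0+1$ there, so that it satisfies (1) up to an additive constant. Then $\bar N_\alpha(E)$ is unchanged. A radial partition of unity and the min-max principle show that the relevant levels of each sector move by $O(\hbar^2)$, and (29) absorbs this shift.

## 6. Discrete Groups

By Jordan's theorem [17], every finite subgroup of $O(n)$ has an abelian subgroup whose index is bounded in terms of $n$. In suitable orthogonal coordinates its elements are block diagonal, made of plane rotations and signs. Hence a subgroup $\mathcal A\subset G$ of index at most $\nu(n)$ lies in the torus $\Gamma=SO(2)^{\lfloor n/2\rfloor}$.

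*Equations (9) and (10) therefore hold for all finite groups at once, with $q=\lceil n/2\rceil$.* In particular they hold throughout the passage from the cyclic groups to $SO(2)$, in whichever order the rotation angle and $\hbar$ tend to zero.

We next determine when $\bar N_\alpha$ reduces to the rule $N_\alpha\approx(d_\alpha^2/|G|)\bar N$ of Refs. [1, 18]. Here $\bar N(E)=(2\pi\hbar)^{-n}{\rm vol}\{h\le E\}$. Let

$$\delta=\min_{g\ne1}\|g-1\|,\qquad F(r)=\sum_{g\ne1}\prod_{i=1}^n\min\big(1,r/s_i(g)\big),$$

where the $s_i(g)$ are the singular values of $g-1$. Each product is comparable to the volume of $\{|x|\le1:|gx-x|\le r\}$. We claim that

$$F(r)\lesssim r/\delta\quad(r\le\delta),\qquad F(r)\lesssim(r/\delta)^{n/2}\quad(r\ge\delta). \tag{30}$$

In a coset $g\mathcal A$, the condition $|gax-x|\le r$ confines the $i$th angle of $a$ to an arc of length $O(r/|x_i|)$, where $x_i$ is the component of $x$ in the $i$th plane. The elements of $\mathcal A$ are $\delta$-separated, so at most $C\prod_i\big(1+r/(\delta|x_i|)\big)$ of them qualify. Since $1/|x_i|$ is locally integrable in the plane, the second bound follows. For $r\le\delta$ we have $F(r)\le(r/\delta)F(\delta)$, because the largest $s_i(g)$ is at least $\delta$. This gives the first bound.

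Assume $\hbar\le\delta$ and $E\le E_0$. The momentum integral in (8) is the Fourier transform of a ball of bounded radius, so it is $O(\langle(gx-x)/\hbar\rangle^{-(n+1)/2})$. As $|\chi_\alpha|\le d_\alpha$, the elements $g\neq1$ contribute at most a constant times

$$\frac{d_\alpha^2}{|G|\hbar^n}\sum_{r=\hbar,2\hbar,4\hbar,\dots}(\hbar/r)^{(n+1)/2}F(r)\lesssim\frac{d_\alpha^2}{|G|\hbar^n}\,\frac\hbar\delta .$$

To bound $M_\alpha$ we use the oscillator character

$${\rm tr}\,U_ge^{-s(x^2+\hat p^2)}=e^{-n\hbar s}\big/\det(1-e^{-2\hbar s}g).$$

With $r=1-e^{-2\hbar s}$, its modulus is $\lesssim r^{-n}\prod_i\min(1,r/s_i(g))$. By (30), the sum over $g$ is $\lesssim\hbar^{-n}(1+s^{-n})(1+s)^{n/2}$. Integrating against $s^{2j-1}e^{-s}ds$ gives $M_\alpha\lesssim d_\alpha^2/(|G|\hbar^n)$.

Combining these bounds with (10), we obtain, *for every nontrivial finite group with $\delta\ge\hbar$, every irrep and every $E\le E_0$,*

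$$\Big|N_\alpha(E)-\frac{d_\alpha^2}{|G|}\bar N(E)\Big|\lesssim\frac{d_\alpha^2}{|G|\,\hbar^n}\Big(\frac\hbar\delta+\hbar^{\min(1,\lceil n/2\rceil/3)}\Big). \tag{31}$$

For $n\ge5$ the relative error is simply $O(\hbar/\delta)$.

The term $\hbar/\delta$ cannot be reduced. Take $V=x^2/2$ and the dihedral group of order $2k$ acting in one plane, so that $\delta$ is of order $1/k$. The polynomials odd under all its reflections are the invariant ones multiplied by ${\rm Im}(x_1+ix_2)^k$. Hence $N_{A_2}(E)=N_{A_1}(E-k\hbar)$ exactly, and the rule has a relative error of order at least $k\hbar$ in one of these two sectors.

## 7. Continuous Groups

For a single compact group we take $\Gamma=G$, and $M_\alpha$ can again be bounded explicitly. Let $x_0$ lie on a principal orbit, and let $f_\alpha$ be the dimension of the subspace of the irrep fixed by the stabilizer of $x_0$.

The normal space $S=(\mathfrak gx_0)^\perp$ has dimension $q$ and is fixed pointwise by that stabilizer. It meets every orbit, since it contains the point of the orbit nearest to $x_0$. An equivariant polynomial map from $\mathbb R^n$ to the dual of the irrep is therefore determined by its restriction to $S$, and this restriction takes values in a space of dimension $f_\alpha$.

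It follows that the sector contains at most $d_\alpha f_\alpha\binom{k+q}{q}$ oscillator states with $k$ quanta or fewer. Summation in (3) gives

$$M_\alpha\lesssim d_\alpha f_\alpha\hbar^{-q}. \tag{32}$$

We conclude that, *for any compact $G\subset O(n)$ with $q\ge3$,*

$$|N_\alpha(E)-\bar N_\alpha(E)|\le C\,d_\alpha f_\alpha\,\hbar^{1-q}\qquad(E\le E_0), \tag{33}$$

*with one constant for all irreps.* For fixed $\alpha$, the leading term of $N_\alpha$ is $d_\alpha f_\alpha(2\pi\hbar)^{-q}$ times the reduced phase space volume [7]. Thus (33) gains a full power of $\hbar$ and has the same dependence on $\alpha$ as that term.

An example is a rotationally invariant system of $k\ge2$ particles in three dimensions. Here $G=SO(3)$, $q=3k-3$ and $d_l=f_l=2l+1$. The number of states with total angular momentum $l$ is given by (8) up to $C(2l+1)^2\hbar^{4-3k}$, for every single $l$. Collinear configurations and rigidly rotating solutions need no separate treatment.

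For one particle in a central potential $q=1$. Equation (28) then gives the expansion to all orders for each angular momentum separately, without the averaging used in Ref. [1].

## 8. Effect of Circular Orbits

We finally show that the exponent in (10) is optimal. It cannot exceed $1$. For $V=x^2/2$ and a fixed irrep with $f_\alpha>0$, the number of states below $E=1$ is of order $\hbar^{-q}$, and they occupy only $O(1/\hbar)$ distinct energies. So $N_\alpha$ has a jump of order at least $\hbar M_\alpha$, while $\bar N_\alpha$ is continuous.

The smaller exponents for $q=1,2$ are due to circular orbits. Let $SO(2)$ rotate the first two coordinates of $\mathbb R^{q+1}$, and let $r$ be the radius in that plane. Consider the sector of angular momentum $l$, with $\hbar=1/l$. Choose an invariant potential satisfying (1) and

$$V\ge1-\frac1{2r^2},$$

with equality for $1\le r\le2$ (and $|x_3|\le1$ if $q=2$). In this sector the angular part of the kinetic energy is $1/(2r^2)$ and the radial part is strictly positive. Hence $N_l(1)=0$.

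In polar coordinates, (8) becomes an integral of the square of the Bessel function $J_l$. Keeping only the region where equality holds, we find

$$\bar N_l(1)\gtrsim\int_0^lJ_l(u)^2\,(l^2-u^2)^{(q-1)/2}\,u\,du .$$

Uniformly for $0\le a\le1$ one has $l^{1/3}J_l(l-al^{1/3})\to2^{1/3}{\rm Ai}(2^{1/3}a)>0$ [19]. The range $l-l^{1/3}\le u\le l$ therefore contributes at least a constant times $l^{2q/3}$. With (32), this gives for large $l$

$$|N_l(1)-\bar N_l(1)|\gtrsim\hbar^{-2q/3}\gtrsim\hbar^{q/3}M_l .$$

The exponents $1/3$ and $2/3$ are thus attained. The case $q=1$ also shows that $\hbar^{2/3}$ in (9) cannot be replaced by a smaller scale, since the argument of section 5 would then improve (10). It is the Airy scale familiar from semiclassical Wigner functions [20].

## 9. Conclusion

We have obtained one Weyl expansion for discrete and continuous point groups, with remainders that are small relative to the size of each symmetry sector. Its first term counts the levels of any sector with the sharp relative error $O(\hbar)$ when the orbit space has dimension at least three. For finite groups the small parameter of the usual class expansion is, at leading order, $\hbar/\delta$.

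The uniformity comes from leaving the projector unexpanded. Beyond its being an orthogonal projector, the proof of the decay estimate (18) uses only that it commutes with invariant functions, with the free motion and with $\Lambda$. No derivatives of characters appear, and no resolution of singularities is needed.

Two limitations should be noted. For $q=1,2$ the exponents are optimal for the smooth term (8) when uniformity is required. For a fixed irrep under regularity assumptions the remainder is smaller [3, 4], and a different smooth term might do better in general. Also, the proof uses the Euclidean kinetic energy and the linearity of the group action, so magnetic fields and curved configuration spaces are not covered.
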